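# Algebraic Letters for Positive Tropical Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach an algebraic function, its *letter*, to every integer point of the positive tropical Grassmannian, for all $k$ and $n$. The ratio of consecutive dual canonical basis elements along the ray through the point stabilizes, and the letter is the limit. It is computed by a finite system of polynomial equations, which describes a rational curve in the Grassmannian with the given tropicalization. Cluster monomials and the square roots attached to double arrows are the first two cases.

We use letters to disprove the conjecture of Arkani-Hamed, Lam and Spradlin that the generating series of the canonical basis along a lattice ray is rational. It fails in every Grassmannian of infinite mutation type, beginning with $\mathrm{Gr}(3,10)$ and $\mathrm{Gr}(4,9)$. In each of these, the letters have unbounded degree and are not always expressible by radicals.

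## 1. Introduction

In 2005, Speyer and Williams [SW] singled out the positive part of the tropical Grassmannian. Its quotient by lineality, $\mathrm{Trop}_{>0}X(k,n)$, has since entered physics: for $k=4$ its rays are expected to predict the symbol letters of planar $\mathcal N=4$ super Yang–Mills amplitudes [ALS, DFGK, HP]. Early and Lam [EL] recently modeled its integer points for $k=3$ by CAT(0) planar graphs, or *scaffolds*, and used them to prove the $k=3$ case of a recursion for symbol alphabets conjectured in [RSV]. Such models say what a tropical point is. Our aim is to say which function it stands for.

A point in a cluster cone stands for a cluster monomial. The limiting ray of a double arrow stands for a root of a quadratic equation. Already for $\mathrm{Gr}(4,9)$ there are rays that these two recipes have not reached [HP].

Arkani-Hamed, Lam and Spradlin [ALS] proposed a uniform recipe. An integer point $g$ indexes an element of Lusztig's dual canonical basis, which up to a monomial is a polynomial $F_g(y)$ in the cross-ratios of a seed. They formed the series
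$$f_g(t)=\sum_{m\ge0}F_{mg}(y)\,t^m,$$
conjectured that it is rational in $t$, and read the letters from its poles. We show that the letter always exists, although the conjecture is false.

**Theorem 1.1** (Theorems 3.1 and 3.2). *For every integer point $g$ of $\mathrm{Trop}_{>0}X(k,n)$, the limit*
$$\lambda_g=\lim_{m\to\infty}F_{(m+1)g}/F_{mg}$$
*exists as a power series and is an algebraic function. Whenever $f_g(t)$ is rational, $1/\lambda_g$ is one of its poles.*

**Theorem 1.2** (Theorem 3.4). *If $(k-2)(n-k-2)>4$, then $f_g(t)$ is not rational for some integer point $g$. Moreover, the degrees of the $\lambda_g$ are unbounded, and some $\lambda_g$ cannot be expressed by radicals.*

We also prove the following.

1. Restoring the monomial prefactor makes the letter independent of the seed (Proposition 5.3).
2. Theta functions give the same letters as the dual canonical basis (Proposition 5.4).
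3. Each integer tropical point is realized by a rational curve through the generic point of the Grassmannian (Corollary 3.3). For $k=3$, the degrees of its Plücker coordinates are, up to normalization, the Fermat–Le distance sums of the scaffold.

We now place these results among earlier work.

(A) The principle that the factors of a birational wall-crossing transformation along a rational hyperplane are algebraic, and arise from deformations of a rational curve, is due to Kontsevich and Soibelman [KS1, KS2]. Reineke's functional equations [Rei] treat a single slope for quivers, and related curves appear in [KY]. We give a short direct proof in the form we need. Herderschee [Her] proposed to take letters from limiting chambers of the scattering diagram. Theorem 3.2 shows that the limiting variables along every rational ray are algebraic.

(B) The main step is to connect this factorization with the dual canonical basis outside the cluster cones. We use Qin's triangularity [Qin, KK], and pass to a limit in his standard monomials.

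(C) Our limits are coefficientwise, and we do not claim pointwise convergence on the positive Grassmannian. Theorem 1.1 covers every ray of the Speyer–Williams fan. We do not decide whether the points in Theorem 1.2 can be chosen on one-dimensional cones of that fan, nor which letters occur in amplitudes.

**Organization.** Part 1 contains the definitions, the quoted results and the statements. Part 2 proves that the canonical basis stabilizes along a ray. Part 3 constructs the curves and proves Theorem 1.2.

# Part 1. Main results and definitions

## 2. Tropical points and the canonical basis

### 2.1. Seeds

Write $\Delta_I$ for the Plücker coordinates, normalized by $\Delta_{1\cdots k}=1$. We use Scott's cluster structure [Sco], with frozen variables inverted. A seed has mutable variables $x_1,\dots,x_r$, where $r=(k-1)(n-k-1)$, and frozen variables $x_{r+1},\dots,x_s$. Its $s\times r$ exchange matrix $\tilde B=(b_{ij})$ has rank $r$. Put
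$$y_j=\prod_i x_i^{b_{ij}},\qquad y^e=x^{\tilde Be}\quad(e\in\mathbb N^r),\qquad |e|=\sum_j e_j .$$
Let $\mathfrak m$ be the maximal ideal of $\mathbb Q[[y]]$. If $u\in\mathbb Z^s$ has mutable part $g\in\mathbb Z^r$, we write $u\cdot e=g\cdot e$.

The coordinates $g_j=-\mathrm{val}(y_j)$ identify the integer points of $\mathrm{Trop}_{>0}X(k,n)$ with $\mathbb Z^r$, and they mutate as $g$-vectors do [SW, FG]. In a seed of Plücker coordinates $x_i=\Delta_{I_i}$, a tropical Plücker vector $\pi$ has $g_j=-\sum_i b_{ij}\pi_{I_i}$. Some authors compose this identification with the twist. That choice does not affect Theorems 1.1 and 1.2.

### 2.2. Quoted results

There are a positive integer $\delta$ and an integral skew form $\omega$ on $\mathbb Z^s$ with $\omega(\tilde Be,u)=\delta\,u\cdot e$. The quantum torus has product $x^ux^{u'}=v^{\omega(u,u')}x^{u+u'}$, so that
$$y^ex^u=v^{\delta u\cdot e}x^{u+\tilde Be},\qquad x^uy^e=v^{-\delta u\cdot e}x^{u+\tilde Be}.\tag{2.1}$$
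The bar involution is the anti-automorphism that fixes each $x^u$ and inverts $v$. The following facts hold in every seed.

**(F1) Triangularity** [Qin, KKKO, KK]. The dual canonical basis consists of bar-invariant Laurent polynomials
$$\mathbf b_u=x^u+\sum_{e\ne0}c_e\,x^{u+\tilde Be},\qquad u\in\mathbb Z^s,\quad c_e\in\mathbb Z[v^{\pm1}].$$
It contains the cluster monomials, and frozen variables permute it up to powers of $v$. If the mutable part of $a$ is nonnegative, then
$$v^{-\omega(a,u)}x^a\,\mathbf b_u\in\mathbf b_{u+a}+\sum_{e\neq0}v^{-1}\mathbb Z[v^{-1}]\,\mathbf b_{u+a+\tilde Be}.\tag{2.2}$$
The sources state (2.2) for a single variable $x_i$. It iterates by (2.1). At $v=1$ we write $\mathbf b_u=x^uF_g(y)$. The polynomial $F_g$ depends only on the mutable part $g$ of $u$.

**(F2) Mutation** [Qin, KK]. Mutation at $h$ gives $y_h'=y_h^{-1}$ and $y'_j=y_jy_h^{[b_{hj}]_+}(1+y_h)^{-b_{hj}}$ for $j\ne h$. In the new seed, $\mathbf b_u$ is indexed by the vector $u'$ satisfying
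$$x^u(1+y_h)^{[-u_h]_+}=x'^{\,u'}(1+y_h')^{[u_h]_+}.$$
In particular, the sequence $(\mathbf b_{mu})_{m\geq0}$ does not depend on the seed.

**(F3) The Donaldson–Thomas element.** Every seed has a reddening sequence [MS, Mul]. Define the quantum dilogarithm by
$$\log E(y)=\sum_{j\ge1}\frac{(-1)^{j-1}y^j}{j\,(v^{\delta j}-v^{-\delta j})}.$$
By the decomposition of quantum mutations [FG], [Kel, §6], there is a finite product $\mathbb E$ of factors $E(y^c)^{\pm1}$, with $c\in\mathbb N^r\setminus\{0\}$, such that the cluster monomials of the final seed are
$$\mathbf b_{-a}=\mathbb E^{-1}x^{-a}\,\mathbb E\qquad(a\in\mathbb N^r).$$
Put $\Psi(f)=\mathbb E^{-1}f\,\mathbb E$. At $v=1$, the Laurent phenomenon in the initial and final seeds gives polynomials $P_i,\check P_i$ with constant term $1$ such that
$$\Psi(x_i^{-1})=x_i^{-1}P_i(y),\qquad\Psi^{-1}(x_i)=x_i\check P_i(y)\qquad(i\le r).\tag{2.3}$$

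**(F4) Subquivers.** At $v=1$, $\Psi$ is the path-ordered product from the negative to the positive chamber of the cluster scattering diagram [GHKK]. Let $S\subset\{1,\dots,r\}$. Setting $y_j=0$ for $j\notin S$ gives the diagram of the full subquiver on $S$ [Mul]. This substitution therefore sends $P_i$ to the corresponding polynomial of the subquiver if $i\in S$, and to $1$ otherwise.

**(F5) Mutation type** [FST, §12]. If $(k-2)(n-k-2)>4$, the mutation class is infinite. Hence the entries $b_{ij}$ with $i,j\le r$ are unbounded as the seed varies.

## 3. Letters

Fix a seed and $u\in\mathbb Z^s$ with mutable part $g$.

**Theorem 3.1.** *There are $\lambda_g,c_g\in1+\mathfrak m$ such that, for every $N$ and all sufficiently large $m$,*
$$F_{mg}\equiv c_g\,\lambda_g^{\,m}\pmod{\mathfrak m^{N+1}}.$$
*If $f_g(t)$ is rational, then $t=1/\lambda_g$ is a pole, and $\lambda_g$ is integral over $\mathbb Q[y]$.*

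We call $x^u\lambda_g$, or simply $\lambda_g$, the *letter* of $g$. To compute it, introduce a variable $z$ and unknown polynomials
$$a_i(z)\in1+z^{-1}\mathfrak m[z^{-1}],\qquad a'_i(z)\in1+\mathfrak m[z]\qquad(1\le i\le r).$$
The *curve equations* are
$$y_j(z):=y_j\,z^{g_j}\prod_{i\le r}\Big(\frac{a_i(z)}{a_i(1)}\Big)^{b_{ij}},\qquad P_i\big(y(z)\big)=a_i(z)\,a'_i(z).\tag{3.1}$$

**Theorem 3.2.** *The curve equations have exactly one solution. It satisfies*
$$\deg_{z^{-1}}a_i\le\max_{y^e\text{ in }\check P_i}(-g\cdot e),\qquad \deg_z a_i'\le\max_{y^e\text{ in }P_i}g\cdot e .$$
*Its coefficients are algebraic over $\mathbb Q(y)$, and*
$$\lambda_g=\prod_{i\le r}a_i(1)^{-g_i}.$$

**Corollary 3.3.** *Let $\pi$ be an integer positive tropical Plücker vector with $\pi_{1\cdots k}=0$. There is a curve in $\mathrm{Gr}(k,n)$, defined over an algebraic extension of the function field, that passes through the generic point at $z=1$ and whose Plücker coordinates are Laurent polynomials with $\deg_z\Delta_I(z)=-\pi_I$.*

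For $k=3$, let $Q$ be the scaffold of $\pi$ and $\Sigma_Q$ its Fermat–Le distance sum [EL]. Then these degrees are $\frac13\Sigma_Q(I)$, up to lineality.

**Theorem 3.4.** *Suppose a seed has $b_{21}=\ell\ge3$, and let $g$ be any integer point with $(g_1,g_2)=(1,-1)$. Then $f_g(t)$ is not rational. The letter $\lambda_g$ has degree at least $(\ell-1)^2+1$, and its Galois group is not solvable.*

Theorem 1.2 follows from Theorem 3.4 and (F5). By (F2), the rationality of $f_g(t)$ does not depend on the seed.

**Example 3.5.** If $g$ lies in a cluster cone, then $F_{mg}=F_g^m$ and $\lambda_g=F_g$. Now take a quiver with two vertices, $b_{21}=\ell$ and $g=(1,-1)$. We solve (3.1) for this quiver in Section 7. For $\ell=2$ the result is the familiar quadratic letter,
$$\lambda^2-(1+y_2+y_1y_2)\lambda+y_1y_2=0.$$
For $\ell=3$ it is a root $\lambda=1+y_2+3y_1y_2^2+O(y_2^3)$ of a quintic with Galois group $S_5$.

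# Part 2. The canonical basis along a ray

## 4. Factoring the Donaldson–Thomas element

Let $\mathcal T$ be the completed quantum torus over $\mathbb Q[v^{\pm1}]$. Its elements are finite sums of series $\sum_{e\in\mathbb N^r}c_ex^{u+\tilde Be}$. Let $\mathfrak g$ be the space of series $H=\sum_{e\ne0}h_ey^e$, with $h_e\in\mathbb Q(v)$, such that
$$\bar H=-H\qquad\text{and}\qquad[H,\mathcal T]\subset\mathcal T .$$
This is a Lie algebra. By (2.1), the two conditions apply to each $h_e$ separately, and $\log E(y^c)$ satisfies them. Hence $\mathbb E\in\exp\mathfrak g$.

Split $\mathfrak g$ into subalgebras $\mathfrak g^+,\mathfrak g^0,\mathfrak g^-$ according to the sign of $g\cdot e$. Induction on $|e|$ gives a unique factorization
$$\mathbb E=E^+E^0E^-,\qquad E^\bullet\in\exp\mathfrak g^\bullet .$$
Define
$$\Phi(f)=E^-f\,(E^-)^{-1},\qquad \Xi(f)=\Phi\Psi(f)=(E^+E^0)^{-1}f\,E^+E^0 .$$
Both maps preserve $\mathcal T$ and commute with the bar involution. They specialize at $v=1$ to automorphisms, denoted by the same symbols, which fix the frozen variables. For $i\le r$ these have the form
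$$\Phi(x_i)=x_iA_i(y),\qquad\Xi(x_i)=x_i/A_i'(y),\qquad A_i,A_i'\in1+\mathfrak m.\tag{4.1}$$
The series $A_i-1$ involves only monomials with $g\cdot e<0$, and $A_i'$ only monomials with $g\cdot e\ge0$.

We define $\lambda_g\in1+\mathfrak m$ by
$$\Phi^{-1}(x^u)=x^u\lambda_g\qquad(v=1).\tag{4.2}$$

## 5. Stabilization

We expand rational functions of $v$ in $\mathbb Q((v^{-1}))$, with its $v^{-1}$-adic topology.

**Lemma 5.1.** *For every $w\in\mathbb Z^s$,*
$$x^w\,\mathbb E\in\mathbf b_w+\sum_{e\ne0}v^{-1}\mathbb Q[[v^{-1}]]\,\mathbf b_{w+\tilde Be}.$$

*Proof.* Let $a'$ have all mutable coordinates equal to $M$ and all frozen coordinates zero, and put $a=w+a'$. For large $M$, by (2.2) and (F3), the element
$$v^{\omega(a,a')}x^a\,\mathbf b_{-a'}=v^{\omega(a,a')}x^a\,\mathbb E^{-1}x^{-a'}\,\mathbb E$$
lies in the set on the right of the lemma. By (2.1),
$$v^{\omega(a,a')}x^a\,y^e\,x^{-a'}=v^{-\delta(a+a')\cdot e}\,x^{w+\tilde Be}.$$
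For $e\ne0$ this tends to zero as $M\to\infty$. So only the constant term of $\mathbb E^{-1}$ survives, and our element converges coefficientwise to $x^w\mathbb E$. Each coefficient of the expansion in the $\mathbf b_{w+\tilde Be}$ is a fixed linear combination of finitely many monomial coefficients. The condition therefore passes to the limit. ∎

**Proposition 5.2.** *Fix $N$. For $|e|\le N$, the coefficient of $x^{mu+\tilde Be}$ in $\Phi(\mathbf b_{mu})$ is independent of $m$ once $m$ is large.*

*Proof.* Let $\mathsf U$ be the group of matrices over $\mathbb Q((v^{-1}))$, indexed by $\{e:|e|\le N\}$, that are unitriangular for the componentwise order. It has two subgroups:

- $\mathsf U_0$, where the off-diagonal entries lie in $v^{-1}\mathbb Q[[v^{-1}]]$;
- $\mathsf U_1$, where the entries are bar-invariant Laurent polynomials.

The subgroup $\mathsf U_0$ is open, and $\mathsf U_0\cap\mathsf U_1=\{1\}$.

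Put $w_e=mu+\tilde Be$. Define $M_m$ and $S_m$ in $\mathsf U$ by letting row $e$ list the coefficients of the monomials $x^{w_{e'}}$ in
$$\Phi(\mathbf b_{w_e})\qquad\text{and}\qquad\Phi(x^{w_e}\mathbb E)=E^-x^{w_e}E^+E^0,$$
respectively. Then $M_m\in\mathsf U_1$, and $S_m\in\mathsf U_0M_m$ by Lemma 5.1.

Take monomials $y^{e^-},y^{e^+},y^{e^0}$ from $E^-,E^+,E^0$. By (2.1),
$$y^{e^-}x^{w_e}y^{e^+}y^{e^0}=v^{\,\delta m(g\cdot e^--g\cdot e^+)+C}\;x^{w_{e+e^-+e^++e^0}},$$
where $C$ does not depend on $m$. The multiple of $m$ in the exponent is negative unless $e^-=e^+=0$. Hence $S_m$ converges in $\mathsf U$ as $m\to\infty$.

Since $\mathsf U_0$ is open, the coset $\mathsf U_0S_m=\mathsf U_0M_m$ is eventually constant. For large $m$ and $m'$ we get $M_mM_{m'}^{-1}\in\mathsf U_0\cap\mathsf U_1$, so $M_m=M_{m'}$. Now take the row $e=0$. ∎

*Proof of Theorem 3.1.* Set $v=1$ in Proposition 5.2. There is $\gamma\in1+\mathfrak m$ such that $\Phi(\mathbf b_{mu})\equiv x^{mu}\gamma$ to any given order for large $m$. Applying $\Phi^{-1}$ and (4.2) gives the congruence, with $c_g=\Phi^{-1}(\gamma)$.

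Suppose $f_g(t)$ is rational. Its coefficients lie in the unique factorization domain $\mathbb Q[y]$. By Fatou's lemma, its reduced denominator can be written as $D(t)=\sum_jD_jt^j$ with $D_j\in\mathbb Q[y]$ and $D_0=1$. Then $\sum_jD_jF_{(m-j)g}=0$ for large $m$. Dividing by $\lambda_g^m$ and letting $m\to\infty$ gives $c_gD(1/\lambda_g)=0$. So $1/\lambda_g$ is a pole, and $\lambda_g$ satisfies a monic equation over $\mathbb Q[y]$. ∎

**Proposition 5.3.** *Let primes refer to the seed mutated at $h$. Then*
$$\frac{\lambda_g}{(1+y_h)^{[-g_h]_+}}\qquad\text{and}\qquad\frac{\lambda'_{g'}}{(1+y'_h)^{[g_h]_+}}$$
*satisfy the same polynomial equations over $\mathbb Q(y)=\mathbb Q(y')$. Thus $x^u\lambda_g$ and $x'^{\,u'}\lambda'_{g'}$ are branches of one algebraic function.*

*Proof.* By (F2),
$$G_m:=\frac{F_{mg}(y)}{(1+y_h)^{m[-g_h]_+}}=\frac{F'_{mg'}(y')}{(1+y_h')^{m[g_h]_+}}.$$
Expand $G_m$ in the ring $R=\mathbb Q(y_h)[[y_j:j\ne h]]$, which is the same for both seeds. Consider the coefficient of a fixed monomial.

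By the first expression, it has poles only at $y_h=-1$ and $y_h=\infty$. By the second, its pole order at $\infty$ is bounded independently of $m$. The same holds at $-1$, because one of the two expressions has denominator $1$. The constant coefficient has no poles, so it equals $1$.

It follows that each coefficient of $G_{m+1}/G_m$ stays in a finite-dimensional space of rational functions as $m$ varies. In such a space, a finite part of the Taylor expansion at $y_h=0$ determines the function. By Theorem 3.1, $G_{m+1}/G_m$ therefore converges in $R$. The two displayed series are the expansions of this one limit at $y_h=0$ and at $y_h=\infty$. ∎

**Proposition 5.4.** *Let $\vartheta_{mu}$ be the theta function of [GHKK]. For every $N$ and all large $m$, we have $x^{-mu}\vartheta_{mu}\equiv\lambda_g^m\pmod{\mathfrak m^{N+1}}$.*

*Proof.* Assume $g\ne0$, and work modulo $\mathfrak m^{N+1}$. Choose an open convex cone $U\ni g$ that meets a hyperplane $e^\perp$, with $0<|e|\le N$, only if $g\cdot e=0$. Take a generic point $\theta\in U$ close to $g$.

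For large $m$, every exponent $mu+\tilde Be$ with $|e|\le N$ has its mutable part in $U$. So a broken line for $mu$ ending at $\theta$ stays in $U$. Its first bend would lie on a wall with $mu\cdot e=0$, which is impossible. Hence the theta function at $\theta$ is $x^{mu}$.

The line $\theta+\mathbb R(1,\dots,1)$ runs from the negative to the positive chamber. It crosses first the walls with $g\cdot e>0$, then those with $g\cdot e=0$, then those with $g\cdot e<0$. The point $\theta$ lies in the middle stretch, whose walls fix $x^{mu}$. By (F4) and uniqueness of the factorization, transport from $\theta$ to the positive chamber sends $x^{mu}$ to $\Phi^{-1}(x^{mu})$. ∎

# Part 3. Rational curves

## 6. The curve equations

In this part $v=1$.

*Proof of Theorem 3.2.* **Existence.** Apply $\Phi$ to the first identity of (2.3), and $\Xi$ to the second. Using (4.1), we obtain
$$P_i(\Phi y)=A_iA_i'=\check P_i(\Xi y),\tag{6.1}$$
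where $\Phi y_j=y_j\prod_iA_i^{b_{ij}}$ and $\Xi y_j=y_j\prod_i(A_i')^{-b_{ij}}$.

Give $y^e$ the degree $g\cdot e$. All terms of $A_i^{\pm1}$ have degree at most $0$, and all terms of $(A'_i)^{\pm1}$ have degree at least $0$. From $A_i'=P_i(\Phi y)/A_i$, the degrees in $A_i'$ are at most the largest degree in $P_i$. From $A_i=\check P_i(\Xi y)/A_i'$, the degrees in $A_i$ are at least the smallest degree in $\check P_i$. So both series have finitely many homogeneous components.

Define a continuous ring homomorphism
$$\varepsilon:\mathbb Q[[y]]\to\mathbb Q[z^{\pm1}][[y]],\qquad\varepsilon(y^e)=z^{g\cdot e}\,\Phi^{-1}(y^e).$$
Put $a_i(z)=\varepsilon(A_i)$ and $a_i'(z)=\varepsilon(A_i')$. These are polynomials of the required form, and they satisfy the stated degree bounds. We have
$$\varepsilon(\Phi y_j)=\Phi^{-1}(y_j)\,z^{g_j}\prod_ia_i(z)^{b_{ij}}.$$
At $z=1$ the map $\varepsilon$ is $\Phi^{-1}$, so this expression becomes $y_j$. Hence it equals the $y_j(z)$ of (3.1). Applying $\varepsilon$ to (6.1) now gives the curve equations.

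Applying $\Phi^{-1}$ to $\Phi(x_i)=x_iA_i$ gives $\Phi^{-1}(x_i)=x_i/a_i(1)$. With (4.2), this proves the formula for $\lambda_g$.

**Uniqueness.** Suppose two solutions $(a,a')$ and $(\tilde a,\tilde a')$ agree modulo $\mathfrak m^N$. This always holds for $N=1$. Their curves $y(z)$ then agree modulo $\mathfrak m^{N+1}$, so
$$0\equiv a_ia_i'-\tilde a_i\tilde a_i'\equiv(a_i-\tilde a_i)+(a_i'-\tilde a_i')\pmod{\mathfrak m^{N+1}}.$$
The first summand has only negative powers of $z$, and the second only nonnegative powers. Both therefore vanish modulo $\mathfrak m^{N+1}$, and we conclude by induction.

**Algebraicity.** Impose the degree bounds, clear denominators in (3.1), and compare coefficients of powers of $z$. The denominators are units in $\mathbb Q[z^{\pm1}][[y]]$, so this yields an equivalent finite system of polynomial equations over $\mathbb Q[y]$ in finitely many unknowns. It has a solution with all unknowns in $\mathfrak m$.

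By Artin approximation [Art, Theorem 1.10], it has a solution in algebraic power series that is congruent to this one modulo $\mathfrak m$. By uniqueness, the two solutions coincide. ∎

*Proof of Corollary 3.3.* Use a seed of Plücker coordinates, and set $\deg x_i=-\pi_{I_i}$. Then $\deg y^e=g\cdot e$. Extend $\varepsilon$ by $\varepsilon(x^w)=z^{\deg x^w}\Phi^{-1}(x^w)$.

Let $f$ be an element of the cluster algebra. Both $f$ and $\Psi^{-1}f$ are Laurent polynomials. Since $\Phi$ does not raise degrees and $\Xi$ does not lower them, the degrees in $\Phi f=\Xi(\Psi^{-1}f)$ are bounded above and below. So $f(z):=\varepsilon(\Phi f)$ is a Laurent polynomial in $z$, and $f(1)=f$.

Its coefficients are algebraic, because
$$x_i(z)=x_i\,z^{\deg x_i}\,a_i(z)/a_i(1),$$
where $a_i=1$ for frozen $i$. Finally, $\Phi f$ and $f$ have the same part of top degree. For $f=\Delta_I$ that degree is $-\pi_I$, since $\pi_I$ is the tropicalization of the positive Laurent expansion of $\Delta_I$. ∎

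## 7. Multiple arrows

### 7.1. Two vertices

Consider the quiver with two vertices and $b_{21}=\ell=-b_{12}$, and let $g=(1,-1)$. Mutating at $1$ and then at $2$ gives
$$P_1=1+y_1,\qquad P_2=1+y_2(1+y_1)^\ell .$$
Put $Y=y_1$ and $X=y_2(1+y_1)^\ell$. Let $p,q\in1+\mathfrak m$ be the unique solution of
$$Y=(p-1)\,q^{\ell-1},\qquad X=(q-1)\,p^{\ell-1}.\tag{7.1}$$

**Proposition 7.1.** *For this quiver, the curve equations give*
$$\lambda=\frac{\Lambda}{1+y_1},\qquad\Lambda=\frac{(pq)^{\ell-1}}{(p+q-1)^{\ell-2}}.$$

*Proof.* Set
$$\sigma=\frac{p-1}{q},\qquad\beta=\frac{q-1}{p},\qquad\kappa=1-\sigma\beta=\frac{p+q-1}{pq}.$$
Then $1+\sigma=p\kappa$, $\;1+\beta=q\kappa$, $\;Y=\sigma q^\ell$ and $X=\beta p^\ell$. Take
$$a_2(z)=1+\beta/z,\qquad a_1'(z)=\kappa^{-\ell}(1+\sigma z).$$
With this choice,
$$P_1(y(z))=1+\sigma\kappa^{-\ell}z\,(1+\beta/z)^\ell .$$
This vanishes at $z=-1/\sigma$ and has the same top term as $a_1'$. So $a_1:=P_1(y(z))/a_1'$ is a polynomial in $z^{-1}$ with constant term $1$. Next, using $a_1(1)a_1'(1)=1+y_1$, we find
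$$P_2(y(z))=1+Xz^{-1}\Big(\frac{a_1'(z)}{a_1'(1)}\Big)^\ell=1+\beta\kappa^{-\ell}z^{-1}(1+\sigma z)^\ell .$$
This vanishes at $z=-\beta$, so $a_2':=P_2(y(z))/a_2$ is a polynomial in $z$.

All four polynomials are congruent to $1$ modulo $\mathfrak m$, so we have solved (3.1). Therefore
$$\lambda=\frac{a_2(1)}{a_1(1)}=\frac{a_2(1)\,a_1'(1)}{1+y_1}=\frac{pq\,\kappa^{2-\ell}}{1+y_1}.\qquad∎$$

**Proposition 7.2.** *Let $\ell\ge3$ and $d=(\ell-1)^2+1$. Then $\lambda$ is not integral over $\mathbb C[y_1,y_2]$. It has degree $d$ over $\mathbb C(y_1,y_2)$, and its Galois group is $S_d$.*

*Proof.* The series $p$ and $q$ are algebraically independent. Consider the order of vanishing along the line $p+q=1$, a valuation of $\mathbb C(p,q)$. On this line $Y=-q^\ell$ and $X=-p^\ell$. So $1+y_1$ is a unit for the valuation, and $y_1,y_2$ are regular. But $\lambda$ has a pole of order $\ell-2>0$. Hence $\lambda$ is not integral.

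Differentiating (7.1) and the formula for $\Lambda$ gives
$$X\partial_X\log\Lambda=\frac{q-1}{p+q-1},\qquad Y\partial_Y\log\Lambda=\frac{p-1}{p+q-1}.$$
These two functions determine $p$ and $q$ rationally. The field $\mathbb C(X,Y,\Lambda)$ is closed under $\partial_X$ and $\partial_Y$, so it equals $\mathbb C(p,q)=\mathbb C(X,p)$. Eliminating $q$ gives
$$Y=\frac{(p-1)\,(p^{\ell-1}+X)^{\ell-1}}{p^{(\ell-1)^2}},$$
a rational function of $p$ of degree $d$. This proves the claim about the degree.

For the Galois group, fix a small $X\neq0$. The monodromy group of $p\mapsto Y$ is a subgroup of the Galois group, and it is transitive. The monodromy at $Y=\infty$ is a cycle of length $d-1$, so the group is doubly transitive.

The critical points with $Y\ne0,\infty$ are the $\ell$ simple roots of
$$p^\ell+Xp=(\ell-1)^2X(p-1).$$
They are asymptotic to the $\ell$-th roots of $-(\ell-1)^2X$. The corresponding critical values are $-1+\frac{\ell}{\ell-1}p+O(p^2)$, and these are distinct. So the group contains a transposition, and hence equals $S_d$. ∎

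### 7.2. Proof of Theorem 3.4

Set $y_j=0$ for all $j>2$ in the curve equations of $g$. By (F4), the equations for $i>2$ become $a_ia_i'=1$, which forces $a_i=a_i'=1$. The remaining equations are those of Section 7.1. By uniqueness, $\lambda_g$ specializes to the series $\lambda$ of Proposition 7.1.

Suppose $f_g(t)$ were rational. By Theorem 3.1, $\lambda_g$ would satisfy a monic equation over $\mathbb Q[y]$. That equation would specialize to a monic equation for $\lambda$, contradicting Proposition 7.2.

Finally, setting $y_r,y_{r-1},\dots,y_3$ to zero in turn defines a valuation on the fraction field of $\mathbb C[[y]]$. Its restriction to $\mathbb C(y)$ has residue field $\mathbb C(y_1,y_2)$, and $\lambda_g$ is a unit with residue $\lambda$. The degree of a residue extension is at most the degree of the field extension, so $\lambda_g$ has degree at least $d$.

Extend the valuation from $\mathbb C(y,\lambda_g)$ to its Galois closure over $\mathbb C(y)$. The residue extension is Galois, and its group is a quotient of the decomposition group. Thus $S_d$ is a subquotient of the Galois group of $\lambda_g$. Since $d\ge5$, that group is not solvable. ∎
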